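\documentclass{amsart}
\usepackage[a4paper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\gon}{gon}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\rk}{rk}

\title{Pryms of coverings that factor through a homology covering}
\author{Claude}
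\date{Autonomous unpublished manuscript}
\subjclass[2020]{14H40, 14H30, 14C34, 14K12}
\keywords{Prym variety, Prym map, Torelli theorem, coverings of curves}

\begin{document}

\begin{abstract}
We prove a global Torelli theorem for Prym varieties of coverings that need not be Galois. If a covering $X\to Y$ of a curve of genus at least $2$ factors through the mod $n$ homology covering of $Y$ for some $n\geq 4$, then its polarised Prym variety determines $X$. This holds for every curve $Y$ and any ramification, so it applies to a cofinal family of coverings. More generally, we show that among curves of genus $g$, a curve is determined by any polarised abelian subvariety of its Jacobian whose codimension $h$ and exponent $e$ satisfy $g\geq 6eh+7$.
\end{abstract}

\maketitle

\section{Introduction}

The Prym variety of a covering of curves is the part of the Jacobian of the top curve that does not come from the bottom curve. The Prym--Torelli problem asks how much of the covering this polarised abelian variety remembers. For unramified double coverings, the general covering is determined when the base has genus at least $7$ \cite{FS,Kanev}, but the tetragonal construction \cite{Donagi} gives exceptions in every such genus. In higher degree, no answer is known for most types of coverings.

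We first fix notation. For a covering $f:X\to Y$ of smooth complex projective curves, we write $g=g(X)$, $h=g(Y)$ and $d=\deg f$. The Prym variety is $P(f)=\ker(\Nm_f)^0\subset JX$, polarised by the restriction of the theta divisor, and the Prym map sends $f$ to $P(f)$. This map is injective for double coverings with at least six branch points \cite{Ikeda,NO}. For unramified cyclic coverings of hyperelliptic curves, generic and global results were obtained in \cite{NOS,BNOS,Shatsila}. For unramified cyclic coverings with $h\geq7$, generic injectivity has recently been proved in \cite{BS2}, where global injectivity is left open. In \cite{BS1}, Bor\'owka and Shatsila proved injectivity for unramified $\ZZ_3\times\ZZ_3$-coverings of genus $2$ curves.

These results concern abelian coverings, and the global results for unramified coverings among them need a hyperelliptic base. Our aim is a global theorem with neither restriction. We call an unramified abelian covering of $Y$ \emph{Lagrangian of level $m$} if it is defined by a maximal isotropic subgroup of $JY[m]$. The isotropic coverings of \cite{BS1} are the case $h=2$, $m=3$. The mod $n$ homology covering, whose Galois group is $H_1(Y,\ZZ_n)$, is Lagrangian of level $n^2$. Our main result treats all coverings that lie above such a covering.

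\begin{thm}[Theorem \ref{thmcover} and Corollary \ref{corcover}]\label{introcover}
Let $Y$ be any curve of genus $h\geq2$. Let $f:X\to Y$ be any covering, ramified or not, that factors through a Lagrangian covering of $Y$ of level $m\geq13$, for example through the mod $n$ homology covering with $n\geq4$. Let $f':X'\to Y'$ be a covering with the same degree and genera such that $P(f)\simeq P(f')$ as polarised abelian varieties. Then $X\simeq X'$.

Moreover, the coverings $f$ and $f'$ are isomorphic in each of the following cases:
\begin{enumerate}
\item $f$ is unramified and $Y$ is very general;
\item $f$ is Galois, and either $d$ is odd or $Y'$ is not hyperelliptic.
\end{enumerate}
\end{thm}

Every covering of $Y$ is dominated by one that satisfies the hypothesis, through an unramified abelian covering of degree at most $4^{2h}$. The hypothesis then passes to all further coverings. We deduce the theorem from a statement about arbitrary abelian subvarieties of Jacobians.

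\begin{thm}[Theorem \ref{mainthm} and Corollary \ref{corexp}]\label{introexp}
Let $X$ and $X'$ be curves of genus $g$. Let $P\subset JX$ and $P'\subset JX'$ be abelian subvarieties of codimension $h\geq1$ and exponent $e$ that are isomorphic as polarised abelian varieties. If $g\geq 6eh+7$, then $X\simeq X'$.
\end{thm}

It is essential that the bound is linear in $e$. In a tower of unramified coverings of a fixed curve, the genus grows linearly with the degree, and so in general does the exponent. Thus no superlinear bound could give Theorem \ref{introcover}.

Let us outline the proof. The base points of the linear systems in the polarisation of $P$, together with the tangent cones at these points, can be computed from either curve. We construct base points from a line bundle $H$ of degree $eh$, a multiple of a pencil of minimal degree on $X$, and $k$ arbitrary points of $X$. The quadratic tangent cones transport the pencil from $X$ to $X'$. The tangent cones of higher degree, combined with the matroid intersection theorem, then attach to any $k$ points of $X$ an effective divisor of degree at most $k+eh$ on $X'$.

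By symmetry, each point of this divisor depends on none, one, all but one, or all of the $k$ points. We differentiate Abel's theorem twice to show that some point depends on exactly one of them. This is the required map $X\to X'$.

The earlier methods do not reach these coverings. The arguments of \cite{BS1,BNOS,Shatsila,BS2} begin by recovering a group action on the Prym variety, and here there may be none. Our use of base points is inspired by Naranjo and Ortega \cite{NO}. However, their proof rests on a complete description of the base locus, obtained from the theory of rank two bundles. We need only one explicit family of base points.

We do not solve the Prym--Torelli problem for all coverings. Theorem \ref{introexp} says nothing about an unramified covering whose Prym variety has exponent $d$. Also, outside cases (1) and (2), we recover the curve $X$ but the map $f$ only up to finitely many choices. Over an elliptic base, the curve can indeed be determined while the map is not: in Proposition \ref{example} we show that the Prym map in degree $20$ fails to be injective for every $g\geq10$.

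\section{Preliminaries}

In this section we show that certain tangent cones of the theta divisor of $JX$ depend only on a polarised subvariety $P\subset JX$. Curves are smooth, connected and projective over $\CC$. We write line bundles additively, and $W_\delta(X)\subset\Pic^\delta(X)$ is the locus of effective line bundles.

Let $X$ have genus $g\geq 2$ and canonical bundle $K$. Let $P\subset JX$ be an abelian subvariety with restricted polarisation $\Theta_P$, and let $B$ be its complementary subvariety. We use the following facts from \cite[Sections 5.3 and 12.1]{BL}. The kernel of the polarisation is $K(\Theta_P)=P\cap B$, and $JX/B$ is the dual of $P$. The \emph{exponent} $e$ of $P$ is the exponent of the group $K(\Theta_P)$. It equals the exponent of $B$, and it is the least positive integer with $e\varepsilon_B\in\End(JX)$, where $\varepsilon_B$ is the symmetric idempotent of $B$.

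\begin{defn}
We denote by $\delta(B)$ the least degree of a line bundle $H$ on $X$ such that $H+b$ is effective for all $b\in B$.
\end{defn}

Since a translate of $B$ lies in $W_{\delta(B)}(X)$, we have $\dim B\leq\delta(B)$.

\begin{lem}\label{delta}
We have $\delta(B)\leq e\dim B$. If $B\neq0$, then $\gon(X)\leq2\delta(B)$.
\end{lem}

\begin{proof}
Let $i:B\to JX$ be the inclusion and $\widehat i:JX\to\widehat B$ its dual. The homomorphism $e(\widehat i\, i)^{-1}:\widehat B\to B$ is symmetric and positive, so it is the isogeny defined by an ample line bundle $\mathcal L$ on $\widehat B$. The pullback of $\mathcal L$ to $JX$ corresponds to the symmetric endomorphism $e\varepsilon_B$. By Poincar\'e's formula and \cite[Section 5.2]{BL}, its restriction $H$ to an Abel--Jacobi curve has degree equal to the analytic trace of $e\varepsilon_B$, which is $e\dim B$.

The bundles $H+b$ are the pullbacks to $X$ of the translates of $\mathcal L$. A general translate of a divisor in $|\mathcal L|$ does not contain the image of $X$. Hence $H+b$ is effective for general $b$, and therefore for all $b$.

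For the second assertion, take $H$ of degree $\delta(B)$ and divisors $E_b\in|H+b|$. Then $E_b+E_{-b}\in|2H|$. If $h^0(2H)=1$, only finitely many divisors $E_b$ can occur, so $B=0$.
\end{proof}

We have the orthogonal decomposition $H^0(K)^*=T_0JX=T_0P\oplus T_0B$. Let $V\subset H^0(K)$ be the annihilator of $T_0B$. We identify $V$ with $(T_0P)^*$. A point $x\in X$ gives an evaluation functional $\ev_x\in H^0(K)^*$, defined up to a scalar.

We recall two standard facts. First, if $h^0$ is constant along a smooth family of line bundles, then the tangent directions of the family at a member $N$ are annihilated by all products in $H^0(N)\cdot H^0(K-N)$, see \cite[Chapter IV, Proposition 4.2]{ACGH}. In particular,
\begin{equation}\label{products}
H^0(N)\cdot H^0(K-N)\subset V\qquad\text{whenever}\quad h^0(N)=\min_{b\in B}h^0(N+b).
\end{equation}
Second, let $M\in\Pic^{g-1}(X)$ with $h^0(M)=n\geq1$. Choose bases $s_1,\dots,s_n$ of $H^0(M)$ and $t_1,\dots,t_n$ of $H^0(K-M)$, and put
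$$Q_M=\det(s_it_l)\in\Sym^nH^0(K).$$
By the Riemann--Kempf theorem \cite[Chapter VI, \S2]{ACGH}, the polynomial $Q_M$ is non-zero and is the leading term at $M$ of a local equation of $W_{g-1}(X)$.

For $M\in\Pic^{g-1}(X)$, let $L_M$ be the pullback of $\cO(W_{g-1}(X))$ by the map $P\to\Pic^{g-1}(X)$, $z\mapsto M+z$. Since $JX/B$ is the dual of $P$, the map $M\mapsto L_M$ identifies $\Pic^{g-1}(X)/B$ with the variety of line bundles on $P$ in the class $\Theta_P$. Put
$$n(M)=\min_{b\in B}h^0(M+b).$$
If $n=n(M)\geq1$, we denote by $\cQ(M)$ the span of the polynomials $Q_{M+b}$ with $h^0(M+b)=n$. By \eqref{products}, it is a subspace of $\Sym^nV$.

\begin{prop}\label{intrinsic}
The number $n(M)$ is the least order of vanishing at $0$ of a section of $L_M$. If $n(M)\geq 1$, then $\cQ(M)$ is the space of terms of degree $n(M)$ in the Taylor expansions at $0$ of the sections of $L_M$. Moreover, $\cQ(M)$ is already spanned by the $Q_{M+b}$ with $b$ general.
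\end{prop}

\begin{proof}
Let $\theta$ be an equation of $W_{g-1}(X)$. For $b\in B$, the formula $\theta_b(z)=\theta(M+b+z)$ defines, up to a scalar, a section of $L_{M+b}\simeq L_M$. These sections span $H^0(L_M)$; this is known from \cite{BNR}, and we recall the argument. Their span is non-zero because $P+B=JX$. Translation by $\kappa\in K(\Theta_P)=P\cap B$ takes $\theta_b$ to $\theta_{b+\kappa}$. Hence the span is invariant under the theta group of $L_M$, which acts irreducibly on $H^0(L_M)$ by \cite[Section 6.4]{BL}. By continuity, it is enough to take $b$ in any dense open subset of $B$.

If $n(M)=0$, some $\theta_b$ does not vanish at $0$. Otherwise, let $h^0(M+b)=n(M)$. Then $Q_{M+b}$ lies in $\Sym^{n(M)}V$, so its restriction to $T_0P$ is non-zero. It is therefore the leading term of $\theta_b$ at $0$. All the assertions follow.
\end{proof}

Now let $X'$ be a second curve of genus $g$, let $P'\subset JX'$ be an abelian subvariety, and let $\varphi:P\to P'$ be an isomorphism of polarised abelian varieties. We use primes for the objects attached to $X'$. The isomorphism $V\simeq V'$ induced by $\varphi$ is written $\omega\mapsto\omega'$.

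\begin{defn}
Line bundles $M\in\Pic^{g-1}(X)$ and $M'\in\Pic^{g-1}(X')$ are \emph{matched} if $L_M\simeq\varphi^*L_{M'}$.
\end{defn}

The bundles matched with a given $M$ form one coset of $B'$. The resulting isomorphism
\begin{equation}\label{matching}
\Pic^{g-1}(X)/B\simeq\Pic^{g-1}(X')/B'
\end{equation}
turns translation by $z\in P$ into translation by $\varphi(z)$. Proposition \ref{intrinsic} gives at once the following.

\begin{cor}\label{matched}
If $M$ and $M'$ are matched, then $n(M)=n(M')$. If this number is positive, then the isomorphism $V\simeq V'$ identifies $\cQ(M)$ with $\cQ(M')$.
\end{cor}

\section{A proof of the main theorem}

We keep the notation $\varphi:P\to P'$. Until Theorem \ref{mainthm}, we fix an integer $\delta\geq\delta(B)$, put $a=\gon(X)$, and assume that
\begin{equation}\label{bound}
g\geq4\delta+a+7.
\end{equation}
We choose a line bundle $H$ of degree $\delta$ such that $H+b$ is effective for all $b\in B$. We also choose a line bundle $A$ of degree $a$ with two linearly independent sections $u_0,u_1$.

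The first step is to transport this pencil to $X'$.

\begin{prop}\label{pencil}
There is a non-constant rational function $r$ on $X'$ with the following property. For general $b\in B$, all $s\in H^0(H+b)$ and all $t\in H^0(K-H-A-b)$, the forms $u_0st$ and $u_1st$ lie in $V$, and
$$(u_1st)'=r\cdot(u_0st)'.$$
\end{prop}

\begin{proof}
Let $N=H+A+b$, with $b$ chosen so that $h^0(N)$ is minimal. Put $n_1=h^0(N)$ and $n_2=h^0(K-N)$. Then $n_1\geq2$ and $n_2=n_1+g-1-\delta-a\geq2$. By \eqref{products}, all products of sections of $N$ and $K-N$ lie in $V$. We claim that
\begin{equation}\label{rankone}
(s_1t_1)'\,(s_2t_2)'=(s_1t_2)'\,(s_2t_1)'\quad\text{in }H^0(X',2K')
\end{equation}
for all $s_1,s_2\in H^0(N)$ and $t_1,t_2\in H^0(K-N)$.

Let $D_1$ and $D_2$ be general effective divisors of degrees $n_1-2$ and $n_2-2$. The bundle $M=N-D_1+D_2$ has degree $g-1$, and the spaces
$$H^0(M)=H^0(N-D_1),\qquad H^0(K-M)=H^0(K-N-D_2)$$
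have dimension two. By the minimality of $n_1$, every twist of $M$ by a point of $B$ has at least two sections. Thus $n(M)=2$.

Let $M'$ be matched with $M$. Each of the determinants spanning $\cQ(M')$ vanishes at $\ev_y$ for every $y\in X'$, because its matrix has rank at most one there. By Corollary \ref{matched}, the same holds for the image of $Q_M$ in $\Sym^2V'$. This is \eqref{rankone} for bases of $H^0(N-D_1)$ and $H^0(K-N-D_2)$.

The difference of the two sides of \eqref{rankone} is bilinear in $s_1\wedge s_2$ and $t_1\wedge t_2$. The evaluations at points of $X$ span $H^0(N)^*$, so their exterior products span $\bigwedge^{n_1-2}H^0(N)^*$. Equivalently, the lines $\bigwedge^2H^0(N-D_1)$ span $\bigwedge^2H^0(N)$. The same holds for $K-N$, and $D_1$, $D_2$ vary independently. This proves the claim.

Apply \eqref{rankone} with $s_1=u_0s$ and $s_2=u_1s$, where $s\neq0$. It shows that the ratio $r=(u_1st)'/(u_0st)'$ does not depend on $t\neq0$. The ratio is non-constant, since $u_0st$ and $u_1st$ are linearly independent.

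It remains to compare two choices $(b,s)$ and $(\tilde b,\tilde s)$. The bundle $2H+A+b+\tilde b$ is effective of degree $2\delta+a<g$. Hence there is a non-zero section $w$ of $K-2H-A-b-\tilde b$. Taking $t=\tilde sw$ for the first choice and $t=sw$ for the second, we get the same pair of forms, and so the same function $r$.
\end{proof}

Put $A'=r^*\cO_{\PP^1}(1)$. The next lemma detects multiples of $A'$ from a tangent cone.

\begin{lem}\label{matroid}
Let $j\geq1$ and $M'\in W_{g-1}(X')$. Assume that, for a general subset $\Lambda\subset\CC$ with $j$ elements, $Q_{M'}$ vanishes on the span of the functionals $\ev_y$ with $y\in r^{-1}(\Lambda)$. Then $M'-jA'$ or $K'-M'-jA'$ is effective.
\end{lem}

\begin{proof}
Put $n=h^0(M')$ and $E=r^{-1}(\Lambda)$. Evaluating bases of $H^0(M')$ and $H^0(K'-M')$ at $y\in E$ gives vectors $s(y),t(y)\in\CC^n$. By the Cauchy--Binet formula,
$$Q_{M'}\Big(\sum_{y\in E}c_y\ev_y\Big)=\sum_{I\subset E,\ |I|=n}\det(s(y))_{y\in I}\,\det(t(y))_{y\in I}\prod_{y\in I}c_y.$$
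Hence no $n$-element subset of $E$ is independent for both families of vectors.

Let $\rho_s$ and $\rho_t$ be the rank functions of the two families. By the matroid intersection theorem \cite{Edmonds}, the largest size of a subset independent for both is the minimum of
$$\rho(S)=\rho_s(S)+\rho_t(E\setminus S),\qquad S\subset E.$$
This minimum is therefore less than $n$. Since $\rho(S_1\cap S_2)+\rho(S_1\cup S_2)\leq\rho(S_1)+\rho(S_2)$, there is a unique smallest subset $S_\Lambda$ at which it is attained.

Let $\Lambda$ vary in a dense open subset $U\subset\Sym^j\CC$ over which the fibres of $r$ are reduced and all the ranks above are locally constant. The pairs $(\Lambda,y)$ with $r(y)\in\Lambda$ form an unramified covering of $U$. This covering is connected, being the image of an open subset of $X'\times\CC^{j-1}$. The sets $S_\Lambda$ form a union of its connected components, so $S_\Lambda=E$ or $S_\Lambda=\emptyset$. Thus $\rho_s(E)<n$ or $\rho_t(E)<n$. In other words, a non-zero section of $M'$ or of $K'-M'$ vanishes on $E\in|jA'|$.
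\end{proof}

By \eqref{bound}, the interval $[2\delta+5,\,g-2\delta-3]$ contains at least $a$ integers. We can therefore fix $j$ such that $k=g-1-\delta-ja$ satisfies
\begin{equation}\label{window}
2\delta+5\leq k\leq g-2\delta-3.
\end{equation}
The upper bound forces $j\geq1$. Define
$$T=\{(x_1,\dots,x_k,M')\in X^k\times\Pic^{g-1}(X'):\ M'\text{ is matched with }H+jA+x_1+\dots+x_k\}.$$
This is a principal $B'$-bundle over $X^k$, so it is smooth, projective and irreducible. The symmetric group $S_k$ acts on $T$ by permuting the points $x_l$.

\begin{prop}\label{effective}
Either $M'-jA'$ is effective at every point of $T$, or $K'-M'-jA'$ is effective at every point of $T$.
\end{prop}

\begin{proof}
Let $D=x_1+\dots+x_k$, let $1_D$ be the canonical section of $\cO(D)$, and put $M=H+jA+D$. Then $n(M)\geq1$. Fix $\Lambda\subset\CC$ with $j$ elements. For general $b\in B$ and $0\neq s\in H^0(H+b)$, consider the non-zero section
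$$s_\Lambda=s\cdot1_D\cdot\prod_{\lambda\in\Lambda}(u_1-\lambda u_0)\in H^0(M+b).$$
For $t\in H^0(K-M-b)$ and $\lambda\in\Lambda$, we can write $s_\Lambda t=(u_1-\lambda u_0)st_\lambda$ with $t_\lambda\in H^0(K-H-A-b)$. Proposition \ref{pencil} gives
$$(s_\Lambda t)'=(r-\lambda)(u_0st_\lambda)'.$$
Hence $(s_\Lambda t)'$ vanishes on $r^{-1}(\Lambda)$.

Take $s_\Lambda$ as the first element of a basis of $H^0(M+b)$. After transport to $X'$, the first row of the matrix defining $Q_{M+b}$ vanishes on the span of the $\ev_y$ with $y\in r^{-1}(\Lambda)$. This span does not depend on $b$. By Proposition \ref{intrinsic} and Corollary \ref{matched}, every element of $\cQ(M')$ vanishes on it whenever $M'$ is matched with $M$.

So Lemma \ref{matroid} applies at all points of $T$ with $h^0(M')=n(M')$, and these are dense. Both alternatives in the lemma are closed conditions and $T$ is irreducible. Hence one of them holds everywhere.
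\end{proof}

We now show that such a family of effective divisors contains a copy of $X$, provided that its degree is close to $k$. The dimension count in the proof is modelled on the proof of Martens' theorem in \cite[Chapter IV, \S5]{ACGH}.

\begin{prop}\label{additive}
Let $\epsilon=\pm1$, and let $N'$ be a line bundle on $X'$ such that $N'+\epsilon M'$ is effective of degree at most $k+\delta$ at every point of $T$. Then there is an isomorphism $\gamma:X\to X'$ such that
$$N'+\epsilon M'-\gamma(x_1)-\dots-\gamma(x_k)$$
is effective at every point of $T$.
\end{prop}

\begin{proof}
After subtracting some general points from $N'$, we may assume that the minimum of $h^0(N'+\epsilon M')$ on $T$ is $1$. On a dense $S_k$-invariant open subset $U\subset T$, this class then contains a unique effective divisor $F=\sum_i\mu_iy_i$. We choose $U$ so that the supports of these divisors form a finite unramified covering of $U$, with locally constant multiplicities $\mu_i$.

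Let $z_l$ be a local coordinate on $X$ near $x_l$. By \eqref{matching}, a local lift of $M'$ to $T_0JX'=T_0P'\oplus T_0B'$ has, up to a constant, the form
\begin{equation}\label{lift}
w(z_1)+\dots+w(z_k)+\beta,\qquad w(z_l)\in T_0P',\quad\beta\in T_0B'.
\end{equation}
Here $\dot w(z_l)$ is the image under $d\varphi$ of the projection of $\ev_{x_l}$ to $T_0P$. The functions $(z_1,\dots,z_k,\beta)$ are local coordinates on $T$, and we write $\partial_l=\partial/\partial z_l$. Since $\beta$ is well defined up to an additive constant, the line fields spanned by the $\partial_l$ are globally defined on $T$. They are permuted by $S_k$.

\emph{Step 1: symmetry.} Put $I_i=\{l:\partial_ly_i\neq0\}$. Shrinking $U$, we may assume that these sets are locally constant. Since $U$ is connected and $F$ is symmetric in the $x_l$, the number of indices $i$ with $I_i=I$ depends only on $|I|$. Call it $\nu_{|I|}$. Then
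$$\sum_{c=0}^k\binom kc\nu_c\leq k+\delta<2k.$$
As $k\geq5$, we have $\binom kc\geq2k$ for $2\leq c\leq k-2$. Hence $\nu_c=0$ in this range, and $\nu_1+\nu_{k-1}\leq1$.

\emph{Step 2: we have $\nu_1=1$.} Suppose that $\nu_1=0$. Let $y_1,\dots,y_q$ be the points with $I_i\neq\emptyset$, and put $G=y_1+\dots+y_q$. Then $q\leq k+\delta$, and $h^0(G)=1$ because $G\leq F$. We work near a general point of $U$, where $h^0(2G)$ is constant. Choose a local coordinate $y$ near each $y_i$ and put
$$v_l=(\partial_ly_1,\dots,\partial_ly_q)\in\CC^q.$$
By Step 1, the only non-empty set $I_i$ that can omit $1$ is $\{2,\dots,k\}$, and it occurs at most once. So $v_1$ has at most one zero coordinate.

Write $\omega\in H^0(K')$ as $\omega_i(y)\,dy$ near $y_i$. Differentiating the class of $F$ and using \eqref{lift}, we get
\begin{equation}\label{abel}
\sum_{i=1}^q\mu_i\,\omega_i(y_i)\,\partial_ly_i=\epsilon\,\langle\omega,\dot w(z_l)\rangle.
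\end{equation}
The points $x_l$ are general and $k\leq g-\delta\leq\dim P$, so the vectors $\dot w(z_l)$ are linearly independent. By \eqref{abel}, so are $v_1,\dots,v_k$.

For $l\geq2$, the right-hand side of \eqref{abel} does not depend on $z_1$. Applying $\partial_1$, we obtain
$$\sum_{i=1}^q\mu_i\big(\dot\omega_i(y_i)\,\partial_1y_i\,\partial_ly_i+\omega_i(y_i)\,\partial_1\partial_ly_i\big)=0\qquad(2\leq l\leq k)$$
for all $\omega$. These are linear relations among the $2q$ conditions that $2G$ imposes on $H^0(K')$. Coordinatewise multiplication by $v_1$ has a kernel of dimension at most one, so at least $k-2$ of the relations are independent. By Riemann--Roch and \eqref{window},
$$h^0(2G)\geq k-1,\qquad h^0(K'-2G)\geq g-2q+k-2\geq g-k-2\delta-2\geq1.$$
For two non-zero spaces of sections on a curve, the span of the products has dimension at least the sum of their dimensions minus one \cite[Chapter III, \S1]{ACGH}. Hence $H^0(2G)\cdot H^0(K'-2G)$ spans a subspace of $H^0(K')$ of dimension at least $g-2\delta-4$.

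Since $h^0(2G)$ is locally constant, this subspace annihilates the derivatives of the class of $2G$ along $\partial_1,\dots,\partial_k$. These $k$ vectors are independent, because the $v_l$ are independent and $h^0(G)=1$. Thus $g-2\delta-4\leq g-k$, that is, $k\leq2\delta+4$. This contradicts \eqref{window}.

\emph{Step 3: the map.} The unique point $y_i$ with $I_i=\{1\}$ defines a morphism $U\to X'$. The fibres of $T\to X^k$ are abelian varieties and $g\geq2$, so this morphism is constant along them. It is also constant in $x_2,\dots,x_k$, but not in $x_1$. Hence it equals $\gamma(x_1)$ for a non-constant morphism $\gamma:X\to X'$, which is an isomorphism by the Riemann--Hurwitz formula.

By symmetry, the distinct points $\gamma(x_1),\dots,\gamma(x_k)$ all occur in $F$. This proves the effectivity on $U$, and hence on $T$.
\end{proof}

We can now prove the main theorem.

\begin{thm}\label{mainthm}
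Let $X$ and $X'$ be curves of genus $g$. Let $P\subset JX$ and $P'\subset JX'$ be abelian subvarieties with complements $B$ and $B'$, and let $\varphi:P\to P'$ be an isomorphism of polarised abelian varieties. Let $\delta\geq\max\{\delta(B),\delta(B')\}$ be an integer, and assume that
$$g\geq4\delta+\min\{\gon(X),\gon(X')\}+7.$$
Then there are an isomorphism $\gamma:X\to X'$ and a sign $\epsilon$ such that $\varphi=\epsilon\gamma_*$ on an abelian subvariety $P_0\subset P$ of dimension at least $g-\delta$.
\end{thm}

\begin{proof}
The statement is symmetric in the two curves, so we may assume that $a=\gon(X)\leq\gon(X')$. Then $\deg A'\geq a$. Hence both line bundles in Proposition \ref{effective} have degree
$$g-1-j\deg A'\leq g-1-ja=k+\delta.$$
Proposition \ref{additive} therefore applies, with $(\epsilon,N')=(1,-jA')$ or $(-1,K'-jA')$, and gives $\gamma$.

It also shows that the map $T\to\Pic(X')$ given by $N'+\epsilon M'-\sum_l\gamma(x_l)$ takes values in effective classes of degree at most $\delta$. So its differential has rank at most $\delta$. Let $\mathrm{pr}$ be the projection of $T_0JX$ to $T_0P$, and consider
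$$\Psi:T_0JX\to T_0JX'/T_0B',\qquad v\mapsto\epsilon\,d\varphi(\mathrm{pr}\,v)-d\gamma_*(v).$$
The image of the differential contains $T_0B'$, and modulo $T_0B'$ it contains the vectors $\Psi(\ev_{x_l})$. For general $x_1,\dots,x_k$, these vectors span a space of dimension $\min\{k,\rk\Psi\}$. Since $k>\delta$, we get $\rk\Psi\leq\delta-\dim B$. Therefore $\ker\Psi\cap T_0P$ has dimension at least $g-\delta$.

For $v$ in this subspace, we have $d\gamma_*(v)=\epsilon\,d\varphi(v)+\beta$ with $\beta\in T_0B'$ orthogonal to $d\varphi(v)$. Both $d\gamma_*$ and $d\varphi$ preserve the Hermitian forms of the polarisations, so $\beta=0$. We take $P_0=\ker(\varphi-\epsilon\gamma_*|_P)^0$.
\end{proof}

\begin{cor}\label{corexp}
If $P$ has codimension $h\geq1$ and exponent $e$, and $g\geq6eh+7$, then the conclusion of Theorem \ref{mainthm} holds with $\delta=eh$.
\end{cor}

\begin{proof}
The subvariety $P'$ has the same codimension and exponent as $P$. By Lemma \ref{delta}, both $\delta(B)$ and $\delta(B')$ are at most $eh$, and $\gon(X)\leq2eh$.
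\end{proof}

\begin{rem}
The proof does not use the classical Torelli theorem. For $P=JX$ we have $\delta=0$, and we recover that theorem for curves with $g\geq\gon(X)+7$.
\end{rem}

\section{Prym maps of coverings with arbitrary monodromy}

We now apply Corollary \ref{corexp} to coverings. For $f:X\to Y$ of degree $d$, the complement of $P(f)$ is $B=f^*JY$, and $f^*\Nm_f=d\varepsilon_B$. So the exponent of $P(f)$ divides $d$. An unramified covering has $g=d(h-1)+1$, so we need the exponent to be smaller than $d$ by a constant factor. A Lagrangian subcovering provides this factor.

\begin{lem}\label{exponent}
If $f:X\to Y$ has degree $d$ and factors through a Lagrangian covering of $Y$ of level $m$, then the exponent of $P(f)$ divides $d/m$.
\end{lem}

\begin{proof}
Let $\Lambda\subset JY[m]$ be the maximal isotropic subgroup defining the subcovering. It has order $m^h$, so $m^h$ divides $d$. By \cite[Corollary 6.3.5]{BL}, the quotient $JY/\Lambda$ has a principal polarisation whose pullback by $\pi:JY\to JY/\Lambda$ is $m\Theta_Y$. Identifying principally polarised varieties with their duals, we get $\widehat\pi\pi=m$, and hence $\pi\widehat\pi=m$.

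Since $\Lambda\subset\ker f^*$, we can write $f^*=u\pi$ with $u:JY/\Lambda\to JX$. Then
$$d\varepsilon_B=f^*\Nm_f=u\pi\widehat\pi\widehat u=m\,u\widehat u.$$
So $(d/m)\varepsilon_B$ is an endomorphism of $JX$.
\end{proof}

The Lagrangian covering may occur at any step of a tower.

\begin{thm}\label{thmcover}
Let $f:X\to Y$ be a composition of coverings
$$X\to X_1\to Y_1\to Y,$$
where $Y_1$ has genus $h_1\geq2$ and $X_1\to Y_1$ is Lagrangian of level $m>6h_1/(h_1-1)$. Let $X'$ be a curve with $g(X')=g(X)$ whose Jacobian contains an abelian subvariety isomorphic to $P(f)$ as a polarised abelian variety. Then $X'\simeq X$.

The condition on $m$ holds for all $m\geq13$. In particular, it holds for the mod $n$ homology covering of $Y_1$ when $n\geq4$. It also holds when $n=3$ and $h_1\geq4$.
\end{thm}

\begin{proof}
The Prym variety of $X\to Y_1$ is contained in $P(f)$. After restricting the isomorphism to it, we may assume that $Y=Y_1$ and $h=h_1$. By Lemma \ref{exponent} and the Riemann--Hurwitz formula,
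$$g-6eh\geq d(h-1)+1-\frac{6dh}m=\frac dm\big(m(h-1)-6h\big)+1\geq\frac dm+1.$$
Since $d/m\geq m^{h-1}\geq7$, Corollary \ref{corexp} applies. For the last assertions, note that $JY_1[n]$ is a maximal isotropic subgroup of $JY_1[n^2]$.
\end{proof}

Next we recover the map $f$. In part (2), we extend automorphisms from the Prym variety to the Jacobian as in \cite[Proposition 3.1]{BS1}.

\begin{cor}\label{corcover}
Let $f:X\to Y$ be as in Theorem \ref{thmcover}, with $Y_1=Y$. Up to isomorphism, there are only finitely many coverings $f':X'\to Y'$ with the same degree and genera as $f$ such that $P(f')\simeq P(f)$ as polarised abelian varieties. Any such $f'$ is isomorphic to $f$ in each of the following cases:
\begin{enumerate}
\item $f$ is unramified and $Y$ is very general;
\item $f$ is Galois, and either $d$ is odd or $Y'$ is not hyperelliptic.
\end{enumerate}
\end{cor}

\begin{proof}
By Theorem \ref{thmcover} and its proof, we can identify $X'$ with $X$. Changing the sign of the isomorphism $\varphi:P(f)\to P(f')$ if necessary, we may assume that $\varphi$ is the identity on a subvariety $P_0$ of dimension at least $g-\delta$, where $\delta=eh<g/6$. Finiteness follows from the theorem of de Franchis and Severi: a curve has only finitely many maps onto curves of genus at least $2$, up to isomorphism.

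(1) The covering $f'$ is also unramified. So $Y$ and $Y'$ are uniformised by Fuchsian groups $\Gamma$ and $\Gamma'$ of equal covolume that contain $\pi_1(X)$ with finite index. Hence $\Gamma'$ lies in the commensurator $\Delta$ of $\Gamma$. Only countably many curves are arithmetic, so $\Gamma$ is not arithmetic. By Margulis' theorem \cite[Chapter IX]{Margulis}, $\Delta$ is then a Fuchsian group containing $\Gamma$ with finite index.

For very general $Y$, the groups with this property are known \cite{Greenberg,Singerman}. If $h\geq3$, then $\Delta=\Gamma$. If $h=2$, then $\Delta$ uniformises the orbifold quotient of $Y$ by the hyperelliptic involution. This group is generated by involutions, so $\Gamma$ is its only torsion-free subgroup of index two. In both cases $\Gamma'=\Gamma$.

(2) Let $\sigma$ be a deck transformation of $f$. It acts trivially on $B$, hence on $K(\Theta_P)$. So $\varphi\sigma_*\varphi^{-1}$ is the identity on $P'\cap B'$, and it extends to a polarised automorphism $\tilde\sigma$ of $JX$ that is the identity on $B'$. In particular, $\Nm_{f'}\tilde\sigma=\Nm_{f'}$. By the strong Torelli theorem, $\tilde\sigma=\pm\alpha_*$ for some $\alpha\in\Aut(X)$.

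We claim that the sign can be taken to be $+$. If $d$ is odd, then $\tilde\sigma$ has odd order, so it is an even power of itself, and the claim follows. If the sign is $-$, then the divisors $f'(x)+f'(\alpha x)$ are all linearly equivalent, so $Y'$ is hyperelliptic. This proves the claim in both cases.

Now $\alpha_*$ and $\sigma_*$ agree on $P_0\cap\sigma_*^{-1}P_0$, which has dimension at least $g-2\delta>(g+1)/2$. The quotient of $X$ by a non-trivial automorphism has genus at most $(g+1)/2$. Hence $\alpha=\sigma$, and $\Nm_{f'}\sigma_*=\Nm_{f'}$. So the class of $f'(\sigma x)-f'(x)$ does not depend on $x$. Translation by this class preserves the Abel--Jacobi curve of $Y'$, and $h\geq 2$, so the class is zero. Thus $f'\sigma=f'$ for every $\sigma$. Therefore $f'$ factors through $f$, and the two maps have the same degree.
\end{proof}

\begin{rem}\label{ramified}
By (1), the Prym map is generically injective on every component of the moduli space of unramified coverings whose members factor through a Lagrangian covering of the base of level at least $13$. This holds in every genus $h\geq2$.

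Corollary \ref{corexp} also applies when there is no subcovering, provided that there is enough ramification. Indeed, $e\leq d$, so $P(f)$ determines $X$ for every covering with $h\geq1$ whose ramification divisor has degree at least $(10h+2)d+12$.
\end{rem}

We end by showing that one cannot take $P_0=P$ in Theorem \ref{mainthm}. The same example shows that the theorem of Ikeda and of Naranjo and Ortega does not extend to all degrees, however large the ramification.

\begin{prop}\label{example}
For every $g\geq10$, there is a curve $X$ of genus $g$ with two non-isomorphic coverings $f_\pm:X\to E$ of degree $20$ onto an elliptic curve such that $P(f_+)\simeq P(f_-)$ as polarised abelian varieties.
\end{prop}

\begin{proof}
The genus $2$ curve $W:y^2=x^6+1$ has two maps of degree $2$ to $E:y^2=x^3+1$, given by $(x^2,y)$ and $(x^{-2},yx^{-3})$. The two pullbacks of a non-zero differential on $E$ lie in different eigenspaces of $(x,y)\mapsto(-x,y)$, so they are orthogonal. Let $X\to W$ be a double covering branched at $2g-6$ general points, and let $p,q:X\to E$ be the two compositions. On first homology we have $p_*p^*=q_*q^*=4$ and $p_*q^*=q_*p^*=0$. Hence the maps
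$$f_\pm=2q\pm p:X\to E$$
have degree $20$.

The map $\rho=1-\frac12p^*p_*$ is a unitary involution of $T_0JX=H_1(X,\mathbb R)$, and $(f_\mp)_*\rho=(f_\pm)_*$. If $\lambda\in H_1(X,\ZZ)$ is killed by $(f_\pm)_*$, then $p_*\lambda=\mp2q_*\lambda$. So $\rho(\lambda)=\lambda\pm p^*q_*\lambda$ is integral. Thus $\rho$ exchanges the lattices of $P(f_+)$ and $P(f_-)$, and it induces a polarised isomorphism between them.

Since $g\geq10$, the Castelnuovo--Severi inequality shows that $X$ has only one involution with a quotient of genus $2$. Hence every automorphism of $X$ descends to $W$ and preserves the branch set. That set is general, so the induced automorphism of $W$ is trivial. An isomorphism between the coverings $f_+$ and $f_-$ would therefore give $f_+^*H^0(K_E)=f_-^*H^0(K_E)$. This is impossible, since $2q^*\omega+p^*\omega$ and $2q^*\omega-p^*\omega$ are linearly independent for $\omega\neq0$.
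\end{proof}

\end{document}
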